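\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\jet}{\mathbf j}
\newcommand{\pk}{\partial_\kappa}

\begin{document}

\title[Sharp stability threshold for the hard phase model]{The sharp stability threshold for steady states of the free boundary hard phase model in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider relativistic liquid stars with constant sound speed $0<c_s\le1$. The case $c_s=1$ is the hard phase model. The spherical steady states form a family parameterized by the central redshift $\kappa$, and we decide the radial stability of every member. There is a single threshold $\kappa_*$, which is the unique and nondegenerate global maximum point of the mass, and a growing mode exists if and only if $\kappa>\kappa_*$. For $\kappa<\kappa_*$ the star is nonlinearly stable as long as the solution stays regular and obeys a prescribed, arbitrarily large bound on density and velocity. For every $\kappa\ge\kappa_*$ it is nonlinearly unstable: we construct a smooth nonstatic solution that converges to it in the infinite past. This includes the star of maximal mass, which has no growing mode and is unstable at an algebraic rate.
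\end{abstract}
\maketitle

\section{Introduction}

\subsection{General setup}
An isolated liquid star is modeled by the Einstein--Euler equations
\begin{equation}\label{EE}
R_{\alpha\beta}-\tfrac12Rg_{\alpha\beta}=8\pi T_{\alpha\beta},\qquad T_{\alpha\beta}=(\rho+p)u_\alpha u_\beta+pg_{\alpha\beta}.
\end{equation}
The unknowns are the metric $g$, the energy density $\rho$, the pressure $p$, the unit velocity $u$, and the spacetime region $\mathcal B$ filled by the fluid. There is vacuum outside $\mathcal B$, and at the interface
\begin{equation}\label{BC}
p=0\ \text{ on }\partial\mathcal B,\qquad u\ \text{is tangent to }\partial\mathcal B .
\end{equation}
We close the system by
\begin{equation}\label{EOS}
p=k(\rho-\rho_0),\qquad k=c_s^2\in(0,1],
\end{equation}
and scale the surface density $\rho_0>0$ to $1$. For $k=1$ this is the hard phase model of Christodoulou \cite{Chr}, whose local well-posedness is due to Miao and Shahshahani \cite{MS}. For $k=1/3$ it is the MIT bag model. Throughout we write
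\[
n=1/k\ge1,\qquad h=(\rho+p)^{k/(1+k)} .
\]
The enthalpy $h$ satisfies $d\ln h=dp/(\rho+p)$ and equals $1$ on $\partial\mathcal B$.

\subsection{Statement of the main result}
All solutions below are spherically symmetric. Let $r$ be the area radius, $m=\frac r2(1-|\nabla r|^2)$ the mass function, and $U=u^\alpha\partial_\alpha r$. By the Euler equation there is a time function $\tau$ with $d\tau=-hu_\alpha dx^\alpha$. Its level sets are orthogonal to the flow, and on $\partial\mathcal B$ it is proper time.

A solution is called \emph{regular} on an interval of times $\tau$ if it is smooth in $\mathcal B$ up to the boundary, $p\ge0$, and the level sets of $\tau$ are closed balls on which $r$ has positive outward derivative. On each level set $m$ then increases from $0$ to the constant total mass $M$, and we use it as the radial coordinate. The radius of the surface is denoted by $R(\tau)$.

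For every $\kappa>0$ there is one steady state with $\ln h=\kappa$ at the center. We call $\kappa$ its central redshift, and write $\rho_\kappa$, $R_\kappa$, $M_\kappa$ for its density, radius and mass. Let $\nu_\kappa$ be the lowest eigenvalue of the linearized operator, see \eqref{nu}. A growing mode exists exactly when $\nu_\kappa<0$. For a regular solution of mass $M_\kappa$ we put
\[
d(\tau)^2=\int_0^{M_\kappa}\Big(|\rho(\tau,m)-\rho_\kappa(m)|^2+U(\tau,m)^2\Big)\,dm .
\]

\begin{theorem}\label{main}
For each $k\in(0,1]$ there is $\kappa_*\in(0,\infty)$ such that the following hold for \eqref{EE}--\eqref{EOS}.
\begin{enumerate}
\item We have $\nu_\kappa>0$ for $\kappa<\kappa_*$, $\nu_{\kappa_*}=0$, and $\nu_\kappa<0$ for all $\kappa>\kappa_*$. Moreover $\pk M_\kappa>0$ on $(0,\kappa_*)$, $\pk^2M_\kappa<0$ at $\kappa_*$, and $M_\kappa<M_{\kappa_*}$ for all $\kappa\neq\kappa_*$.
\item Let $\kappa<\kappa_*$ and $K>\rho_\kappa(0)$. There are $\delta,C>0$, locally uniform in $\kappa$, such that every regular solution of mass $M_\kappa$ on any interval $[0,\tau_1]$ with $\rho\le K$, $|U|\le K$ and $d(0)\le\delta$ satisfies
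\[
d(\tau)+|R(\tau)-R_\kappa|\le C\,d(0),\qquad 0\le\tau\le\tau_1 .
\]
\item Let $\kappa>\kappa_*$ and $\omega=\sqrt{-\nu_\kappa}$. For each sign there is a regular solution of mass $M_\kappa$ on an interval $(-\infty,\tau_0]$ which converges to the steady state in every $C^j$ norm at the rate $e^{\omega\tau}$ as $\tau\to-\infty$, and
\[
R(\tau)=R_\kappa\pm e^{\omega\tau}+O(e^{2\omega\tau}).
\]
\item Let $\kappa=\kappa_*$. There is a regular solution of mass $M_{\kappa_*}$ on an interval $(-\infty,\tau_0]$ which converges to the steady state in every $C^j$ norm at the rate $\tau^{-2}$, and for some $c_*>0$
\[
R(\tau)=R_{\kappa_*}-c_*\tau^{-2}+O(|\tau|^{-7/2}).
\]
\end{enumerate}
\end{theorem}

In (3) and (4) the convergence is that of $(g,\rho,u)$ in $\mathcal B$, after each slice is identified with the steady ball through $m$ and the angles.

\begin{remark}
Parts (3) and (4) give nonlinear instability for all $\kappa\ge\kappa_*$. Take the data of these solutions at a very negative time. They have the mass and particle number of the steady state, and they are $\delta$-close to it in any prescribed $C^j$ norm. After a time $\omega^{-1}\ln(1/\delta)+O(1)$, respectively $O(\delta^{-1/2})$, the radius has changed by an amount independent of $\delta$. Hence the conclusion of (2) holds if and only if $\kappa<\kappa_*$.
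\end{remark}

\begin{remark}
Part (2) also covers perturbations that change the mass: since $\pk M_\kappa>0$, one compares with the neighboring steady state of the new mass. It is an a priori estimate, and we do not claim global existence. The other three parts are unconditional.
\end{remark}

\subsection{History and related works}
The linear theory of radial pulsations and its link with the extrema of the mass go back to \cite{Cha,HTWW,BTM}. For gaseous relativistic stars, instability at large redshift and the turning point principle were proved by Had\v zi\'c, Lin and Rein \cite{HLR} and by Had\v zi\'c and Lin \cite{HL}. Fournodavlos and Schlue \cite{FS} showed that small hard phase stars are local minimizers of the mass, and bounded a linearized energy.

Our starting point is the work of Hao and Miao \cite{HM}. For $k=1$ they proved that there is no growing mode for small $\kappa$, and that the star is linearly and nonlinearly unstable for large $\kappa$. They remarked that their argument extends to \eqref{EOS}. The closest later result is by Hao and Xu \cite{HX}, who follow the Newtonian analysis of Lam \cite{Lam}. For a class of liquids containing \eqref{EOS}, they extend the linear results of \cite{HM} and show that a zero mode occurs exactly at the critical points of $M_\kappa$. They also show that at a nondegenerate critical point a growing mode is gained or lost, according to the bending of the mass--radius curve. This principle does not say which way the curve bends or whether the critical points are nondegenerate, so it allows stability to be lost and regained several times. Part (1) excludes this for \eqref{EOS}. Parts (2)--(4) then treat the nonlinear problem for all $\kappa$.

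For Newtonian gaseous stars, nonlinear stability on the stable branch is proved in \cite{LWZ}, and nonlinear instability away from the extrema of the mass is studied in \cite{LW}. Instability without a growing mode is known for the mass-critical Lane--Emden star, through explicit homogeneous solutions (see \cite{HJ}), and for degenerate standing waves \cite{CP}. The dynamics near the maximal mass for \eqref{EOS} was studied numerically in \cite{BM}. We know of no earlier proof of (4) for a relativistic star.

\subsection{Main ideas for the proof}
\subsubsection{Linear stability and instability}
As in \cite{Lam,HX}, differentiating the steady states in $\kappa$ gives a static solution $\psi$ of the linearized equation. The function $z=r\psi_r/\psi$ solves a Riccati equation, and $\nu_\kappa=0$ exactly when the first zero of $z$ lies at the surface. The new step is to prove that $z(R_\kappa)$ has negative $\kappa$-derivative at \emph{every} such $\kappa$. The argument uses three successive differential inequalities, which give the monotonicity of $m/r$, the monotonicity of $z$, and the sign of a Lagrangian $\kappa$-derivative of $z$. Thus $\nu_\kappa$ can only cross zero downwards, and so it crosses once. For semilinear elliptic equations the corresponding sign comes from convexity \cite{CR}.

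\subsubsection{Nonlinear stability and instability}
In the coordinates $(\tau,m)$ the equations of Misner and Sharp \cite{MiS} reduce to one local quasilinear wave equation with a linear boundary condition. The choice of $\tau$ follows \cite{Chr}. For $\kappa<\kappa_*$ the conserved particle number is a Lyapunov functional, as the classical variational principle suggests \cite{HTWW,Chav}.

For $\kappa\ge\kappa_*$ we seek solutions as superpositions of $e^{s\tau}$ with $s>0$. On these the wave operator is elliptic and gains two derivatives, so a contraction argument applies although the equation is quasilinear. For $\kappa>\kappa_*$ we use a power series in $e^{\omega\tau}$, in the spirit of \cite{CFL,Gre}. At $\kappa_*$ the amplitude of the zero mode obeys $\alpha_{\tau\tau}=\gamma\alpha^2$ to leading order, where $\gamma\ne0$ by part (1). We perturb the solution $6/(\gamma\tau^2)$ in an algebra of Laplace transforms, a device from Borel summation for ordinary differential equations \cite{Cos}.

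\subsection{Outline of the paper}
Sections \ref{s2} and \ref{s3} set up the steady states and the linearized equation. Part (1) is proved in Section \ref{s4}. Section \ref{s5} derives the scalar wave equation. Part (2) is proved in Section \ref{s6}, and parts (3) and (4) in Section \ref{s7}.

\section{Steady states}\label{s2}

A steady state has metric $-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, where
\begin{equation}\label{TOV}
e^{-2\lambda}=1-\frac{2m}r,\qquad m_r=4\pi r^2\rho,\qquad \mu_r=-\frac{p_r}{\rho+p}=e^{2\lambda}\Big(\frac m{r^2}+4\pi rp\Big).
\end{equation}
We use the following known fact \cite{RS}; see also \cite[\S2]{HM} and \cite[\S2]{HX}. For every $\kappa>0$ there is a unique solution with continuous density, $m(0)=0$ and $\ln h(0)=\kappa$. Its pressure decreases to zero at a finite radius $R_\kappa$, and $2m<r$ on $(0,R_\kappa]$. Since $he^\mu$ is constant, $\tau=e^{\mu(R_\kappa)}t$.

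Near $r=0$ the integral equations for $(m/r^3,p)$ also define a contraction on even holomorphic functions. Hence $m/r^3$ and $p$ are smooth functions of $r^2$ and of the parameters $\rho(0),\rho_0$. We continue the solution slightly beyond $R_\kappa$ using \eqref{EOS}. Since $p_r(R_\kappa)<0$, the functions $R_\kappa$ and $M_\kappa$ are smooth.

\emph{For functions of $r$, a prime denotes $r\partial_r$.} Define the scale invariant quantities
\[
a=e^{2\lambda}\frac mr,\qquad b=4\pi r^2e^{2\lambda}p,\qquad x=\lambda',\qquad y=\mu',\qquad S=x+y .
\]
They are smooth in $r^2$ and vanish at $r=0$. By \eqref{TOV},
\[
e^{2\lambda}=1+2a,\qquad y=a+b,\qquad x+a=4\pi r^2e^{2\lambda}\rho,\qquad S=4\pi r^2e^{2\lambda}(\rho+p).
\]

\begin{lemma}
On $(0,R_\kappa]$ we have
\begin{equation}\label{ode}
\begin{gathered}
a'=(1+2a)x,\qquad S'=S\big(2+2x-(1+n)y\big),\\
y'=(1+y)x+2b-y^2=(1+y)S+y-2y^2-2a,
\end{gathered}
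\end{equation}
and
\begin{equation}\label{ineq}
0\le nb<x+a\le\min(S,3a),\qquad 0<a\le y\le4a .
\end{equation}
\end{lemma}

\begin{proof}
We have $p'=-(\rho+p)y$ and $\rho'=np'$. These give $b'=2b+2xb-Sy$ and the formula for $S'$. The formulas for $a'$ and $y'$ follow from $e^{2\lambda}=1+2a$ and $y=a+b$. For \eqref{ineq} use $0\le np<\rho$ and $4\pi r^3\rho\le3m$. The latter holds because $\rho$ decreases.
\end{proof}

\section{Linearized equation}\label{s3}

Let $r\zeta$ be an infinitesimal radial displacement of the fluid, and put $\phi=r^3h\zeta$. The linearized system is the pulsation equation \cite{Cha,BTM}
\begin{equation}\label{puls}
nr^2e^{2\lambda}h^2\phi_{\tau\tau}=\phi''-\beta\phi'+q\phi,\qquad \phi'(R_\kappa)=0,
\end{equation}
where
\[
\beta=3-S+(n-1)y,\qquad q=n(y^2+2y+2a)>0 .
\]
For $k=1$ this is the equation of \cite[Proposition 3.1]{HM}. We derive it again in Lemma \ref{linz}.

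The function $P=r^{-3}e^\lambda h^{n-2}$ satisfies $P'=-\beta P$. In terms of $\zeta$, the spatial part of \eqref{puls} is a self-adjoint elliptic Robin problem with smooth coefficients, for radial functions on the ball of radius $R_\kappa$ in $\R^5$. Its lowest eigenvalue is
\begin{equation}\label{nu}
\nu_\kappa=\min_{0\ne\zeta\in H^1}\ \frac{\int_0^{R_\kappa}P(\phi'^2-q\phi^2)\,dr/r}{\int_0^{R_\kappa}nPr^2e^{2\lambda}h^2\phi^2\,dr/r}.
\end{equation}
It is simple and continuous in $\kappa$, and it has an eigenfunction $\zeta$ that is positive on $[0,R_\kappa]$.

Consider a variation of the profile $m(r)$ at fixed $r$, with $\rho=m_r/(4\pi r^2)$. Write $v=\delta\lambda$ and $w=\delta\ln h$. Then
\begin{equation}\label{var}
\begin{gathered}
\delta a=(1+2a)v,\qquad \delta y=(1+2y)v+Sw,\qquad \delta S=S\big(2v+(1+n)w\big),\\
v'=\delta x=nSw-(1-2x)v .
\end{gathered}
\end{equation}

\begin{lemma}\label{ident}
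Let $\eta=v/S$ and $\psi=r^3h\eta$. Then
\[
r^3hw=k\psi'-y\psi,\qquad r^3h\,(w'+\delta y)=k(\psi''-\beta\psi'+q\psi).
\]
\end{lemma}

\begin{proof}
By \eqref{ode} and \eqref{var}, $\eta'=nw+((1+n)y-3)\eta$. Since $(r^3h)'=(3-y)r^3h$, the first identity follows. Differentiating it, we find
\[
r^3h(w'+\delta y)=k\psi''-k\beta\psi'+\big(3y-y^2+(1+y)S-y'\big)\psi .
\]
The last bracket equals $kq$ by \eqref{ode}.
\end{proof}

For the rest of this section and in Section \ref{s4} we take $\delta=\pk$. Then $-\eta$ is the marginal displacement of \cite{HX}. It is smooth in $(\kappa,r^2)$, and $\eta(0)=n/3$. Differentiating $(\ln h)'+y=0$ gives $w'+\delta y=0$, so
\begin{equation}\label{jac}
\psi''-\beta\psi'+q\psi=0 .
\end{equation}
At the surface $\pk R_\kappa=R_\kappa w/y$. Together with $\delta m=re^{-2\lambda}v$, this yields the following form of an identity in \cite{HX}:
\begin{equation}\label{dM}
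\pk M_\kappa=4\pi k\,\psi'(R_\kappa)/y(R_\kappa).
\end{equation}
As long as $\psi>0$, we set $z=\psi'/\psi$. Then $z(0)=3$ and
\begin{gather}
w=(kz-y)\eta,\qquad \eta'=(z+y-3)\eta,\label{weta}\\
z'=z(3-z)-J,\qquad J=n(y^2+2y+2a)+z\big(S-(n-1)y\big).\label{ric}
\end{gather}
We regard $J$ as a function of $(y,a,S,z)$, so that $J_y=2n(1+y)-(n-1)z$, $J_a=2n$ and $J_S=z$. Put $Y=zy+ny(1+y)$. By \eqref{ineq},
\begin{equation}\label{JY}
J-Y=n(3-z)a+nb+z(S-nb)\ge0\qquad\text{if }0\le z\le3 .
\end{equation}

\section{Linear stability analysis}\label{s4}

We divide the parameters $\kappa>0$ into three disjoint sets:
\begin{align*}
\mathsf S&=\{\kappa:\ \psi'>0\text{ on }(0,R_\kappa]\},\\
\mathsf C&=\{\kappa:\ \psi'>0\text{ on }(0,R_\kappa),\ \psi'(R_\kappa)=0\},\\
\mathsf U&=\{\kappa:\ \psi'\text{ has a zero in }(0,R_\kappa)\}.
\end{align*}

\begin{lemma}\label{tri}
The eigenvalue $\nu_\kappa$ is positive on $\mathsf S$, zero on $\mathsf C$ and negative on $\mathsf U$. The sets $\mathsf S$ and $\mathsf U$ are open, and $\mathsf S$ contains all small $\kappa$.
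\end{lemma}

\begin{proof}
Let $\phi_1>0$ be the minimizer in \eqref{nu}. Green's formula and \eqref{jac} give
\[
\nu_\kappa\int_0^{R_\kappa}nPr^2e^{2\lambda}h^2\psi\phi_1\,\frac{dr}r=(P\psi'\phi_1)(R_\kappa).
\]
This settles $\mathsf S$ and $\mathsf C$, where $\psi>0$. For $\kappa\in\mathsf U$ let $r_0$ be the first zero of $\psi'$. For $\phi=\psi(\min(r,r_0))$ the numerator in \eqref{nu} is $-\psi(r_0)^2\int_{r_0}^{R_\kappa}Pq\,dr/r<0$.

The set $\mathsf S$ is open because $\psi'/r^3$ is continuous in $(\kappa,r)$ and positive at $r=0$. The set $\mathsf U$ is open because $\psi''=-q\psi<0$ at $r_0$.

Finally, $\mu_r\ge4\pi r/3$ gives $R_\kappa^2\le3\kappa/(2\pi)$. Thus $a,y,S\to0$ uniformly as $\kappa\to0$. For small $\kappa$ the right side of \eqref{ric} is therefore positive at $z=2$, so $z$ stays above $2$.
\end{proof}

The next three lemmas are the core of the linear analysis. For $\kappa\in\mathsf S\cup\mathsf C$ we have $\eta>0$ and $z\ge0$ on $[0,R_\kappa]$.

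\begin{lemma}\label{xpos}
If $\kappa\in\mathsf S\cup\mathsf C$, then $x>0$ and $a<6k$ on $(0,R_\kappa]$.
\end{lemma}

\begin{proof}
Let $Z=2(x+a)-ny^2-zx$. By \eqref{ode}, $x'=x+2a+2x^2-nSy$ and $(x+a)'=2(1+x)(x+a)-nSy$. Combining these with \eqref{ode} and \eqref{ric}, we obtain
\begin{align*}
x'&=(z-ny-1+2x)\,x+Z,\\
Z'&=(2+x-2y-z)\,Z+2(x+2y)(x+a-nb).
\end{align*}
The last term is positive by \eqref{ineq}, since $x+2y=S+y$. Near the center $Z=O(r^2)$ and $2+x-2y-z=-1+O(r^2)$. The integrating factor of the second equation is thus comparable to $r$, and integration from $r=0$ gives $Z>0$.

Near the center $x=\frac{8\pi}3\rho(0)r^2+O(r^4)>0$, and by the first equation $x$ cannot reach zero. Finally $na^2\le ny^2<2(x+a)\le6a$.
\end{proof}

\begin{lemma}\label{zmon}
If $\kappa\in\mathsf S\cup\mathsf C$, then $z'<0$ on $(0,R_\kappa]$. In particular $z\le3$.
\end{lemma}

\begin{proof}
Near the center $J=J_1r^2+O(r^4)$, where $J_1>0$ by \eqref{JY} with $z=3$. Then \eqref{ric} gives $z=3-J_1r^2/5+O(r^4)$, so $z'<0$ for small $r>0$.

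Suppose that $z'$ has a first zero in $(0,R_\kappa]$. At that point $0\le z<3$, $J=z(3-z)$ and $z''\ge0$. On the other hand, \eqref{ode} gives there
\[
-z''=J_yy'+2na'+zS'=2y(z-Y)+2bJ_y+xI,
\]
where
\begin{align*}
I&=2n(1+y)^2+2n(1+2a)+2z(1+x)-(n-1)z(1+2y)\\
&\ge n(1-2y+2y^2)+3(1+2y)>3 .
\end{align*}
We show that $-z''>0$, which is a contradiction. Note that $J_y=n(2-z)+2ny+z$, and that $x>0$ by Lemma \ref{xpos}.

\emph{Case $2\le z<3$.} By \eqref{ineq}, $2bJ_y\ge-2(z-2)nb\ge-2(z-2)(x+y)$. Hence $-z''\ge2y(2-Y)+x$. This is positive, because $Y\le J=z(3-z)\le2$.

\emph{Case $0\le z\le2$.} Now $2bJ_y\ge4nby$, so $-z''>2y(z-Y+2nb)$. Using $J=z(3-z)$ and $a=y-b$, we compute
\[
(3-z)(z-Y)=J-(3-z)Y=ny\big(1-(2-z)y\big)-z(1-z)y+zx-2nb .
\]
Since $3-z\ge1$ and $z(1-z)\le\frac14$,
\[
(3-z)(z-Y+2nb)\ge ny\big(1-(2-z)y\big)-\tfrac14y .
\]
It therefore suffices to prove $(2-z)y\le\frac34$. From $S\ge y$ and $a\ge y/4$ we get
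\[
z(3-z)=J\ge n(2-z)y+2na+2zy\ge\big(\tfrac52+z\big)y .
\]
So it is enough that $8z(2-z)(3-z)\le15+6z$ on $[0,2]$. On $[0,1]$ the right side minus the left is at least $15-42z+32z^2>0$. On $[1,2]$ the left side is at most $16$.
\end{proof}

\begin{lemma}\label{trans}
At every point of $\mathsf C$ we have $\dfrac d{d\kappa}\big[z(R_\kappa)\big]<0$.
\end{lemma}

\begin{proof}
For nearby parameters $\eta$ remains positive, so $z$ is smooth in $(\kappa,r^2)$. Consider the vector field $D=\pk-\eta\,r\partial_r$. At the surface $z=0$, so $\pk R_\kappa=R_\kappa w/y=-R_\kappa\eta$ by \eqref{weta}. The derivative in question is therefore $Dz(R_\kappa)$.

By \eqref{ode}, \eqref{var} and \eqref{weta},
\[
Da=\eta(1+2a)y,\qquad Dy=\eta(kSz+2y^2-y+2a),\qquad DS=\eta S\big((1+k)z+2y-2\big).
\]
Thus $J_yDy+2nDa+zDS=\eta H_0$, where
\[
H_0=n(4y^3+2y^2+4a+8ay)+zS(4y+2kz)-(n-1)z(2y^2-y+2a).
\]
Apply $D$ to \eqref{ric} and use $(Dz)'=D(z')-\eta'z'$. This gives
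\begin{equation}\label{Dz}
(Dz)'=(\beta-2z)Dz-\eta H,\qquad H=H_0+(z-3+y)z' .
\end{equation}
Lemma \ref{zmon} shows that $(z-3)z'\ge0$ and $z'\ge-J$. Consequently
\[
H\ge H_0-yJ=zS(3y+2kz)+n\big[3y^3+4a+6ay-\theta(y^2-y+2a)\big],
\]
where $\theta=(1-k)z\in[0,3]$.

The square bracket is affine in $\theta$, and it is positive at $\theta=0$. At $\theta=3$ it equals $3y(y^2-y+1)+2a(3y-1)$. This is affine in $a\in[0,y]$, with the positive endpoint values $3y(y^2-y+1)$ and $3y^3+3y^2+y$. Hence $H>0$ on $(0,R_\kappa]$.

Equation \eqref{Dz} reads $(P\psi^2Dz)'=-P\psi^2\eta H<0$. Since $P\psi^2Dz=O(r^3)$ at the center, $Dz(R_\kappa)<0$.
\end{proof}

We also need to know that stability is eventually lost. This is proved in \cite{HM,HX}, and it follows quickly from the lemmas above.

\begin{lemma}\label{notall}
$\mathsf S\ne(0,\infty)$.
\end{lemma}

\begin{proof}
Assume the contrary, and rescale each star to have central density $1$. This replaces $\rho_0$ by $1/\rho_\kappa(0)$ and preserves $a,b,x,y,z$. As $\kappa\to\infty$, the rescaled stars converge to the solution of \eqref{TOV} with $p=k\rho$ and $\rho(0)=1$, locally on its interval of existence, where $p>0$. The regular solutions of \eqref{jac}, normalized by $\psi\sim r^3$, converge as well.

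By Lemmas \ref{xpos} and \ref{zmon}, the limit satisfies $0\le x\le2a\le12k$, $0\le z\le3$ and $z'\le0$. In particular $2m/r$ stays away from $1$, so the limit exists for all $r$. Since now $b=k(x+a)$, the triple $(a,x,z)$ is a bounded orbit of an autonomous system in $\ln r$, along which $a$ and $z$ are monotone.

On its forward limit set, $a>0$ and $z$ are constant. There \eqref{ode} gives $x=0$, hence $S=y=(1+k)a$ is constant, and hence $y=2k/(1+k)$. Equation \eqref{ric} becomes
\[
(1+k)z^2-(5-k)z+8=0 ,
\]
which has no real root.
\end{proof}

\begin{proposition}\label{thr}
There is $\kappa_*\in(0,\infty)$ with $\mathsf S=(0,\kappa_*)$, $\mathsf C=\{\kappa_*\}$ and $\mathsf U=(\kappa_*,\infty)$. We have $\pk M_\kappa>0$ on $\mathsf S$, and $\pk M_\kappa=0>\pk^2M_\kappa$ at $\kappa_*$.
\end{proposition}

\begin{proof}
For $\kappa$ near a point of $\mathsf C$, the function $z$ is finite on $[0,R_\kappa]$, and $z'=-q<0$ at each of its zeros. So $\kappa\in\mathsf S$ if $z(R_\kappa)>0$, and $\kappa\in\mathsf U$ if $z(R_\kappa)<0$. By Lemma \ref{trans}, every point of $\mathsf C$ has an interval of $\mathsf S$ immediately to its left and an interval of $\mathsf U$ immediately to its right.

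Let $\kappa_*$ be the smallest parameter outside $\mathsf S$. By Lemmas \ref{tri} and \ref{notall} it exists and belongs to $\mathsf C$. If there were a parameter in $(\kappa_*,\infty)\setminus\mathsf U$, there would be a smallest one. It would belong to $\mathsf C$ and have $\mathsf U$ to its left, which is impossible. The claims on $M_\kappa$ follow from \eqref{dM}, $\psi'=z\psi$ and Lemma \ref{trans}.
\end{proof}

The next proposition completes the proof of Theorem \ref{main}(1). It uses the method of monotone iteration \cite{Sat}.

\begin{proposition}
$M_\kappa<M_{\kappa_*}$ for every $\kappa\ne\kappa_*$.
\end{proposition}

\begin{proof}
We show that for each $\kappa_1>\kappa_*$ there is $\kappa<\kappa_1$ with $M_\kappa>M_{\kappa_1}$. This suffices. Indeed, $M_\kappa$ increases on $(0,\kappa_*]$, so its maximum over any $(0,\kappa_2]$ with $\kappa_2>\kappa_*$ is attained, and it can then be attained only at $\kappa_*$.

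\emph{Step 1.} With $m$ as the variable and $V=4\pi r^3/3$, the system \eqref{TOV} reads
\[
V_m=\frac1{1+np},\qquad p_m=-\Phi(m,V,p),\qquad \Phi=\frac{(\rho+p)(m/r^3+4\pi p)}{4\pi\rho\,(r-2m)} .
\]
For $p\ge0$ and $r>2m$, the function $\Phi$ is positive and strictly decreasing in $V$. If $p$ is bounded and $V\simeq m$, then $\Phi$ and $\Phi_p$ are $O(m^{-1/3})$ at the center. This is integrable, so ODE comparison and continuous dependence hold up to $m=0$.

For a continuous $\sigma\ge0$ on $[0,M]$ let $V[\sigma]=\int_0^m(1+n\sigma)^{-1}$. Let $\cT_M\sigma$ be the solution of $p_m=-\Phi(m,V[\sigma],p)$ with $p(M)=0$. If $\cT_M\sigma$ is defined on $[0,M]$ and $V[\tilde\sigma]\ge V[\sigma]$, then $\cT_M\tilde\sigma$ is defined and $0\le\cT_M\tilde\sigma\le\cT_M\sigma$. In particular $\cT_M$ preserves order.

If $\cT_M\sigma\le\sigma$, the iterates $\cT_M^j0$ are increasing, equicontinuous and bounded by $\sigma$. Their limit is a fixed point. It is the pressure $p_\kappa(m)$ of a steady state, with $M_\kappa=M$ and $p_\kappa\le\sigma$.

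\emph{Step 2.} Let $\kappa_1\in\mathsf U$ and $M_1=M_{\kappa_1}$. The $\kappa$-derivative of $\ln h$ at fixed $m$ is $w+yv/(x+a)$, and it equals $1$ at the center. We claim that it is negative somewhere. If $\psi$ has a first zero in $(0,R_{\kappa_1}]$, then $v=0$ and $w<0$ there, by Lemma \ref{ident}. Otherwise $z(R_{\kappa_1})<0$, and the value at the surface is $kz\eta<0$.

By continuity it is negative at an interior point. Hence for $\kappa_0$ slightly below $\kappa_1$ there is $m_0\in(0,M_1)$ such that $p_{\kappa_0}<p_{\kappa_1}$ on $[0,m_0)$, with equality at $m_0$. Let $\sigma=p_{\kappa_0}$ on $[0,m_0]$, $\sigma=p_{\kappa_1}$ on $[m_0,M_1]$, and $\sigma=0$ beyond $M_1$.

Since $V[\sigma]>V[p_{\kappa_1}]$ for $m>0$, we have $\cT_{M_1}\sigma<\sigma$ on $[m_0,M_1)$. The inequality extends to $[0,m_0]$, where both sides solve the same ODE. Therefore $V[\cT_{M_1}\sigma]\ge(1+\epsilon)V[\sigma]$ on $[0,M_1]$ for some $\epsilon>0$.

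Take $M$ slightly larger than $M_1$, and put $\tilde\sigma=\cT_M\sigma$. By continuous dependence, $\tilde\sigma(0)<p_{\kappa_1}(0)$ and $V[\tilde\sigma]\ge V[\sigma]$ on $[0,M]$. Thus $\cT_M\tilde\sigma\le\tilde\sigma$, and Step 1 gives $\kappa<\kappa_1$ with $M_\kappa=M>M_1$.
\end{proof}

\section{Quasilinearization}\label{s5}

Our unknown is $V=4\pi r^3/3$, as a function of $(\tau,m)$. The fluid variables will be recovered from
\begin{equation}\label{defs}
\rho=\frac1{V_m},\qquad U=\frac{h\rho\,V_\tau}{4\pi r^2(\rho+p)},\qquad \Gamma=\Big(1+U^2-\frac{2m}r\Big)^{1/2},
\end{equation}
and the equation is
\begin{equation}\label{wave}
hU_\tau-4\pi r^2pUU_m+4\pi r^2\Gamma^2\frac{\rho\,p_m}{\rho+p}+\frac m{r^2}+4\pi rp=0,\qquad V_m(\tau,M)=1 .
\end{equation}

\begin{proposition}\label{red}
Every regular solution satisfies \eqref{defs} and \eqref{wave}. Conversely, suppose that $V/m$ is a smooth function of $(\tau,m^{2/3})$, that $0<V_m\le1$, and that $r>2m$ for $0<m\le M$. If $V$ solves \eqref{defs}--\eqref{wave}, then it defines a regular solution with Schwarzschild exterior of mass $M$.
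\end{proposition}

\begin{proof}
On the two-dimensional quotient let $e_0=u$, let $e_1$ be the outward unit vector orthogonal to it, and let $\Gamma=e_1r$. Then $\nabla r=-Ue_0+\Gamma e_1$. Let $\widehat T$ be the tensor with matrix $\operatorname{diag}(p,\rho)$ in this frame. The quotient components of \eqref{EE} are equivalent to the vanishing of
\[
\cE=\nabla^2r-\frac m{r^2}g+4\pi r\widehat T ,
\]
see \cite{Chr,MiS}. Differentiating the definition of $m$ gives the identity
\begin{equation}\label{dm}
dm=4\pi r^2\widehat T(\nabla r,\cdot)-r\,\cE(\nabla r,\cdot).
\end{equation}

For a solution, \eqref{dm} together with $e_0\tau=h$ and $e_1\tau=0$ shows that
\begin{equation}\label{frame}
e_0=h\partial_\tau-4\pi r^2pU\partial_m,\qquad e_1=4\pi r^2\rho\Gamma\,\partial_m .
\end{equation}
Given \eqref{frame}, the relations \eqref{defs} say precisely that $e_1r=\Gamma$, $e_0r=U$ and $|\nabla r|^2=1-2m/r$. The field $e_0$ is the unit normal of a foliation with lapse $1/h$. Hence $\nabla_{e_0}e_0=-(e_1\ln h)e_1$, which is the Euler equation. It follows that
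\begin{equation}\label{E00}
\cE(e_0,e_0)=e_0U+\Gamma\,e_1\ln h+\frac m{r^2}+4\pi rp ,
\end{equation}
and this is the left side of \eqref{wave}. The first claim is proved.

Conversely, define $e_0,e_1$ by \eqref{defs} and \eqref{frame} and declare them orthonormal. This gives the metric
\[
g=-h^{-2}d\tau^2+\Gamma^{-2}\big(dr-h^{-1}U\,d\tau\big)^2+r^2d\Omega^2 .
\]
The functions $h$, $U/r$ and $(\Gamma^{-2}-1)/r^2$ are smooth in $(\tau,r^2)$, so $g$ and $u=e_0$ are smooth at the center. The coordinate $m$ is the mass function of $g$, and \eqref{dm} and \eqref{frame} give $\cE(\nabla r,\cdot)=0$. Equation \eqref{wave} gives $\cE(e_0,e_0)=0$. As $\Gamma>0$, the vectors $e_0$ and $\nabla r$ are independent, so $\cE=0$.

The difference of the two sides of \eqref{EE} is now of the form $\vartheta r^2d\Omega^2$. The $e_1$ component of its divergence is $-2\vartheta\Gamma/r$. This vanishes by the Bianchi identity and the Euler equation, so $\vartheta=0$.

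On $m=M$ we have $p=0$, and $e_0$ is tangent to this surface. By \eqref{E00}, its acceleration is $(U_\tau+M/R^2)/\Gamma$, and its angular curvature is $\Gamma/R$. The surface $r=R(\tau)$ in the Schwarzschild spacetime of mass $M$, parameterized by proper time, has the same induced metric and the same curvatures. So the junction conditions hold.
\end{proof}

The current $h^{-1}(\rho+p)u$ is divergence free, and the volume element of a slice is $dm/(\rho\Gamma)$. Hence regular solutions conserve the particle number
\[
N=\int_0^M\frac{\ell(V_m)}\Gamma\,dm,\qquad \ell(1/\rho)=\frac{\rho+p}{h\rho}.
\]
The first two derivatives of $\ell$ are
\[
\dot\ell=\frac ph,\qquad \ddot\ell=-\frac{k\rho^3}{h(\rho+p)}<0 .
\]
Let $G(m,V)=(1-2m/r)^{-1/2}$. The static parts of $N$ and of \eqref{wave} are
\[
N_0[V]=\int_0^M\ell(V_m)\,G(m,V)\,dm,\qquad \cF[V]=\frac{4\pi r^2\rho\,p_m}{G^2(\rho+p)}+\frac m{r^2}+4\pi rp .
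\]
We have $\ell-\dot\ell/\rho=1/h$, $G_m=G^3/r$ and $G_V=-G^3m/(4\pi r^4)$. An integration by parts therefore gives, for $\varphi(0)=0$,
\begin{equation}\label{first}
dN_0[V]\varphi=-\int_0^M\frac{G^3}{4\pi r^2h}\,\cF[V]\,\varphi\,dm+\frac{pG\varphi}h\Big|_{m=M}.
\end{equation}
In particular the steady profile $V_\kappa$ is a critical point of $N_0$. The Hessian of $-N_0$ there is
\[
\cH(\varphi)=-\int_0^M\ddot\ell\,G\varphi_m^2\,dm+\cH_1(\varphi),\qquad
\cH_1(\varphi)=-\int_0^M\big(2\dot\ell\,G_V\varphi\varphi_m+\ell\,G_{VV}\varphi^2\big)\,dm .
\]

\begin{lemma}\label{linz}
The linearization of \eqref{wave} at $V_\kappa$, for $\varphi=\delta V$, is equation \eqref{puls} for $\zeta=\rho\varphi/(4\pi r^3(\rho+p))$.
\end{lemma}

\begin{proof}
To first order $U=hr\zeta_\tau$. So $r\zeta$ is the displacement, and $hU_\tau=h^2r\zeta_{\tau\tau}$. As a function of $r$, we have $\cF=r^{-1}e^{-2\lambda}((\ln h)'+a+b)$. Since $\cF[V_\kappa]=0$, its variation may be computed at fixed $r$. There $\delta m=-\rho\varphi$, that is, $v=-S\zeta$. Lemma \ref{ident} with $\psi=-\phi$ gives
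\[
\delta\cF=-\frac{ke^{-2\lambda}}{r^4h}\,(\phi''-\beta\phi'+q\phi),
\]
and the equation follows. At $m=M$ the variation of $\ln h$ at fixed $m$ is $w-y\zeta=-k\phi'/r^3$. This gives the boundary condition.
\end{proof}

To treat the center, we introduce $\xi\in[0,R_\kappa]$ by $V_\kappa(m)=4\pi\xi^3/3$, and write
\[
V=V_\kappa(1+f),\qquad Bf=f+\tfrac13\xi f_\xi,\qquad \Delta f=f_{\xi\xi}+\frac4\xi f_\xi .
\]
Here $\Delta$ is the radial Laplacian of $\R^5$. We also put
\[
\jet f=(f,\,Bf,\,\Delta f,\,f_{\tau\tau};\ f_\tau,\,Bf_\tau).
\]

\begin{lemma}\label{struct}
For small $\jet f$, problem \eqref{wave} is equivalent to
\begin{equation}\label{feq}
f_{\tau\tau}+Lf=\cN(\jet f),\qquad Bf(R_\kappa)=0 .
\end{equation}
Here $L=-c_2\Delta+c_1B+c_0$, with $c_2=kh_\kappa^{-2}e^{-2\lambda_\kappa}$ and all $c_i$ smooth in $\xi^2$. The function $\cN$ is smooth in $\xi^2$, and holomorphic in $\jet f$ on a neighborhood of $0$ independent of $\xi$. It vanishes to second order at $0$, is affine in $\Delta f$, and is even in the pair $(f_\tau,Bf_\tau)$.
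\end{lemma}

\begin{proof}
We have
\[
r=\xi(1+f)^{1/3},\qquad \rho=\frac{\rho_\kappa}{1+Bf},\qquad 4\pi r^2\partial_m=\frac{(1+f)^{2/3}}{\rho_\kappa}\partial_\xi,\qquad U=\frac{h\rho\,\xi f_\tau}{3(\rho+p)(1+f)^{2/3}} .
\]
Divide \eqref{wave} by $\xi$. Eliminate the $\xi$-derivatives by $\xi f_\xi=3(Bf-f)$, by the same identity for $f_\tau$, and by $(Bf)_\xi=\frac13\xi\Delta f$. The functions $m/\xi^3$ and $\xi^{-1}\partial_\xi\rho_\kappa$ are smooth in $\xi^2$. So the result is a function of $(\xi^2,\jet f)$ with the stated regularity and parity. It is affine in $\Delta f$ and vanishes at $\jet f=0$.

At $\jet f=0$ the coefficient of $f_{\tau\tau}$ is $h^2\rho/(3(\rho+p))$, and that of $\Delta f$ is $-ke^{-2\lambda}\rho/(3(\rho+p))$. Division by the first coefficient gives \eqref{feq}.
\end{proof}

On the steady state define
\[
W=\frac{G^3h\rho}{(4\pi r^2)^2(\rho+p)}\simeq m^{-4/3},\qquad \langle f,\tilde f\rangle=\int_0^MWV_\kappa^2f\tilde f\,dm .
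\]
Differentiating \eqref{first} at $V_\kappa$ yields Green's formula
\begin{equation}\label{green}
\langle Lf,\tilde f\rangle=\cH(V_\kappa f,V_\kappa\tilde f)-\big(kGV_\kappa\,Bf\,\tilde f\big)(R_\kappa).
\end{equation}
Thus $L$, with the condition $Bf(R_\kappa)=0$, is the self-adjoint operator of the form $\cH$. By Lemma \ref{linz} its lowest eigenvalue is $\nu_\kappa$. By Hardy's inequality, its form domain corresponds to the functions $\varphi=V_\kappa f\in H^1(0,M)$ with $\varphi(0)=0$. For these,
\begin{equation}\label{gap}
\cH(\varphi)\ge\nu_\kappa\int_0^MW\varphi^2\,dm .
\end{equation}

\section{Nonlinear a priori estimate}\label{s6}

Let $\kappa<\kappa_*$, $K>\rho_\kappa(0)$ and $M=M_\kappa$. In this section $\|\cdot\|$ is the norm of $L^2(0,M)$. Constants may depend on $K$, and they are locally uniform in $\kappa$.

\begin{proposition}\label{lyap}
There are $d_0,c,C>0$ such that on each slice of a regular solution with $\rho\le K$, $|U|\le K$ and $d\le d_0$,
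\[
c\,d^2\le N_0[V_\kappa]-N\le C\,d^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\varphi=V-V_\kappa$ and $e=\|\varphi_m\|$. Then $e\simeq\|\rho-\rho_\kappa\|$ and $|\varphi|\le m^{1/2}e$. All functions on the segment from $V_\kappa$ to $V$ lie between $m/K$ and $m$. So on this segment $2m/r\le Cm^{2/3}$, which is small near the center. Away from the center, $2m/r$ is close to its steady value when $e$ is small. Hence for small $d_0$, on the whole segment,
\begin{equation}\label{Gb}
1\le G\le C,\qquad |\partial_V^jG|\le Cm^{2/3-j}\quad(j=1,2,3).
\end{equation}
Since $|U|\le K$, it follows that
\[
N_0[V]-N=\int_0^M\ell(V_m)\big(G-(G^{-2}+U^2)^{-1/2}\big)\,dm\simeq\|U\|^2 .
\]
It remains to show that $N_0[V_\kappa]-N_0[V]\simeq e^2$.

\emph{Step 2.} From now on $\ell$, $G$ and their derivatives are evaluated on the steady state, unless an argument is shown. For any $\tilde\varphi$ in the form domain, \eqref{Gb} and Young's inequality give
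\[
\cH(\tilde\varphi)\ge c\|\tilde\varphi_m\|^2-C\int_0^Mm^{-4/3}\tilde\varphi^2\,dm .
\]
Combining this with \eqref{gap} and $\nu_\kappa>0$, we obtain
\begin{equation}\label{coer}
\cH(\tilde\varphi)\ge c\|\tilde\varphi_m\|^2 .
\end{equation}

Let $\mathfrak b=\ell+\dot\ell\varphi_m-\ell(V_m)$. By strict concavity of $\ell$ on $[1/K,1]$, we have $\mathfrak b\simeq\varphi_m^2$. Write $\ell(V_m)=\ell+\dot\ell\varphi_m-\mathfrak b$ in $N_0[V]$, and expand $G(m,V)$ in $\varphi$. The linear terms integrate to zero by \eqref{first}, and
\begin{equation}\label{exp}
N_0[V_\kappa]-N_0[V]=\int_0^MG\,\mathfrak b\,dm+\tfrac12\cH_1(\varphi)+O(e^3).
\end{equation}
Indeed, by \eqref{Gb} and $|\varphi|\le m^{1/2}e$, the remainder is at most
\[
C\int_0^M\big(m^{-7/3}|\varphi|^3+m^{-4/3}\varphi^2|\varphi_m|+m^{-1/3}|\varphi|\varphi_m^2\big)\,dm\le Ce^3 .
\]
The upper bound $Ce^2$ follows from \eqref{exp}.

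\emph{Step 3.} The function $\varphi_m$ need not be pointwise small, so we separate its large values, as in the theory of strong local minima (see for example \cite{GM}). For $\epsilon>0$ put
\[
\varphi^\sharp=\int_0^m\varphi_m\mathbf 1_{\{|\varphi_m|>\epsilon\}},\qquad \varphi^\flat=\varphi-\varphi^\sharp .
\]
Then $|\varphi^\sharp|\le\|\varphi^\sharp_m\|_{L^1}\le e^2/\epsilon$ and $|\varphi^\flat|\le m^{1/2}e$. Therefore
\[
|\cH_1(\varphi)-\cH_1(\varphi^\flat)|\le C\int_0^M\Big(\frac{|\varphi^\sharp\varphi_m|+|\varphi^\flat\varphi^\sharp_m|}{m^{1/3}}+\frac{|\varphi^\sharp|(|\varphi|+|\varphi^\flat|)}{m^{4/3}}\Big)dm\le\frac{Ce^3}\epsilon .
\]
Where $|\varphi_m|\le\epsilon$ we have $\mathfrak b\ge(-\frac12\ddot\ell-C\epsilon)\varphi_m^2$. Elsewhere we use $\mathfrak b\ge c\varphi_m^2$. Now \eqref{exp} gives
\[
N_0[V_\kappa]-N_0[V]\ge\tfrac12\cH(\varphi^\flat)+c\|\varphi^\sharp_m\|^2-C\epsilon e^2-Ce^3/\epsilon .
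\]
By \eqref{coer}, the first two terms add up to at least $ce^2$. Choose first $\epsilon$ and then $d_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Since $N$ is conserved, Proposition \ref{lyap} gives $d(\tau)\le C\,d(0)$ as long as $d\le d_0$. If $C\delta<d_0$ and $\delta<d_0$, continuity of $d$ extends this to all of $[0,\tau_1]$. Finally $|R(\tau)-R_\kappa|\le C|\varphi(\tau,M)|\le C\,d(\tau)$.
\end{proof}

\section{Nonlinear instability}\label{s7}

Let $\kappa\ge\kappa_*$ and $R=R_\kappa$. Let $X=C[0,R]$, with the supremum norm $\|\cdot\|$, and let
\[
X_2=\{f\in C^2[0,R]:\ f_\xi(0)=0,\ Bf(R)=0\}.
\]
Let $\chi\in X_2$ be an eigenfunction of $L$ for $\nu_\kappa$. It has no zero on $[0,R]$. Put $\Pi f=\langle f,\chi\rangle/\langle\chi,\chi\rangle$. By Lemma \ref{struct} and Cauchy's estimates, $\cN$ is a power series in $\jet f$ with coefficients in $X$, absolutely convergent near $0$.

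\subsection{Resolvent bounds and regularity}

\begin{lemma}\label{res}
If $\kappa>\kappa_*$, then $s^2+L:X_2\to X$ is invertible for all $s\ge2\omega$. If $\kappa=\kappa_*$, then $s^2+L:X_2\cap\ker\Pi\to X\cap\ker\Pi$ is invertible for all $s\ge0$. In both cases, uniformly in $s$,
\[
(1+s)^2\|f\|+(1+s)\|Bf\|+\|\Delta f\|\le C\|(s^2+L)f\| .
\]
\end{lemma}

\begin{proof}
For $f\in X_2$ we have $f_\xi=\xi^{-4}\int_0^\xi\sigma^4\Delta f\,d\sigma$ and $f(R)=-Rf_\xi(R)/3$. These formulas show that $\Delta:X_2\to X$ is an isomorphism. Hence $s^2+L$ is Fredholm of index zero. It preserves $\ker\Pi$ by \eqref{green}, and its restriction to $\ker\Pi$ also has index zero. In the stated ranges it is injective, because $\nu_\kappa$ is the lowest eigenvalue and is simple. This proves invertibility, and the estimate for bounded $s$.

By the boundary condition, $f\in X_2$ cannot have a positive maximum or a negative minimum at $R$. The maximum principle thus gives $s^2\|f\|\le\|s^2f-c_2\Delta f\|$. Consequently
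\[
s^2\|f\|+\|\Delta f\|\le C\|(s^2+L)f\|+C(\|f\|+\|Bf\|).
\]
For $s\ge1$, interpolation gives $s\|Bf\|\le C(s^2\|f\|+\|\Delta f\|)$. So the last term is absorbed for large $s$.
\end{proof}

In other words, for $f\in X_2$ as in the lemma, every component of $\jet(e^{s\tau}f)$ is bounded by $Ce^{s\tau}\|(s^2+L)f\|$.

\begin{lemma}\label{reg}
Let $f\in C^\infty((-\infty,\tau_1];X_2)$ solve \eqref{feq}. Suppose that $\|\partial_\tau^if\|_{X_2}=O(\varepsilon(\tau))$ for all $i\ge0$, where $\varepsilon(\tau)\to0$ as $\tau\to-\infty$. Then on some interval $(-\infty,\tau_0]$ the function $f$ defines a regular solution. It differs from the steady state by $O(\varepsilon(\tau))$ in every $C^j$ norm.
\end{lemma}

\begin{proof}
For very negative $\tau$ we can solve \eqref{feq} for the Laplacian:
\[
\Delta f=\Psi(\xi^2,f,Bf,f_\tau,Bf_\tau,f_{\tau\tau}),\qquad \Psi\text{ smooth},\quad\Psi(\xi^2,0)=0 .
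\]
View $f$ as a radial function on the closed ball in $\R^5$. The right side contains at most one spatial derivative. Suppose all $\partial_\tau^if$ are $O(\varepsilon)$ in the H\"older space $C^{j,1/2}$. Then Schauder estimates for the Robin problem, applied to the equations differentiated in $\tau$, give the same in $C^{j+1,1/2}$. The case $j=1$ holds by assumption. So $f$ is smooth in $(\tau,\xi^2)$, and all its derivatives are $O(\varepsilon)$.

For very negative $\tau$ we have $r>2m$. Also $\rho=\rho_\kappa/(1+Bf)$ equals $1$ at $\xi=R$ and is $C^1$-close to $\rho_\kappa$. Since $\rho_\kappa>1$ on $[0,R)$ and $\partial_\xi\rho_\kappa(R)<0$, we get $\rho>1$ on $[0,R)$. Proposition \ref{red} now applies.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The series $F=\sum_{j\ge1}F_je^{j\omega\tau}$ with $F_j\in X$ and $\|F\|_*=\sum\|F_j\|<\infty$ form a Banach algebra. For small real $\epsilon$, and for $F$ with $F_1=0$, set
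\[
f[F]=\epsilon e^{\omega\tau}\chi+\sum_{j\ge2}e^{j\omega\tau}(j^2\omega^2+L)^{-1}F_j .
\]
Then $(\partial_\tau^2+L)f[F]=F$. By Lemma \ref{res},
\[
\|\jet f[F]\|_*\le C(|\epsilon|+\|F\|_*),\qquad \|\jet f[F]-\jet f[\tilde F]\|_*\le C\|F-\tilde F\|_* .
\]
Since $\cN$ vanishes to second order, $\cN(\jet f[F])$ has no term with $j=1$. On the ball $\|F\|_*\le|\epsilon|$, it has norm $O(\epsilon^2)$ and Lipschitz constant $O(|\epsilon|)$. So for small $\epsilon\ne0$ there is a fixed point $F=\cN(\jet f[F])$.

The function $f=f[F]$ solves \eqref{feq} for $\tau\le-1$. It equals $\epsilon e^{\omega\tau}\chi+O(e^{2\omega\tau})$ in $X_2$, and this expansion may be differentiated in $\tau$. Lemma \ref{reg} gives a regular solution. Its radius is $R_\kappa(1+f(\tau,R_\kappa))^{1/3}$, and $\chi(R_\kappa)\ne0$. The two signs of $\epsilon$ and a translation in $\tau$ give the stated expansions.
\end{proof}

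\subsection{At the threshold}
Let $\kappa=\kappa_*$ and $M=M_{\kappa_*}$. For $\tilde\kappa$ near $\kappa_*$, consider $f^{\tilde\kappa}=V_{\tilde\kappa}/V_{\kappa_*}-1$ on $[0,M]$, using the continuation of Section \ref{s2}. It is smooth in $(\tilde\kappa,\xi^2)$ and solves $Lf=\cN(\jet f)$, though in general not the boundary condition. Let $f_1$ and $f_2$ be its first two derivatives in $\tilde\kappa$ at $\kappa_*$.

Differentiate $p_{\tilde\kappa}(M_{\tilde\kappa})=0$ twice and use Proposition \ref{thr}. At $m=M$ we find $\pk p=0$ and $\pk^2p=-p_m\,\pk^2M_\kappa<0$. Since $Bf^{\tilde\kappa}(R)=1/\rho_{\tilde\kappa}(M)-1$, it follows that
\[
Bf_1(R)=0,\qquad Bf_2(R)>0 .
\]
Moreover $Lf_1=0$ and $f_1=-3\eta(\rho+p)/\rho<0$. We may therefore take $\chi=f_1$.

By the parity in Lemma \ref{struct} we can write $\cN=Q+\tilde Q+\cN_3$. Here $Q$ is a quadratic form in the first four components of $\jet f$, $\tilde Q$ is a quadratic form in the last two, and $\cN_3$ vanishes to third order. Let $\mathbf e=(\chi,B\chi,\Delta\chi,0)$.

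\begin{lemma}\label{gam}
The number $\gamma=\Pi Q(\mathbf e,\mathbf e)$ is positive.
\end{lemma}

\begin{proof}
Differentiating the static equation twice gives $Lf_2=2Q(\mathbf e,\mathbf e)$. By \eqref{green}, $\cH(V_\kappa\chi,\cdot)=0$. A second use of \eqref{green} gives
\[
2\gamma\langle\chi,\chi\rangle=\langle Lf_2,\chi\rangle=-\big(kGV_\kappa\,Bf_2\,\chi\big)(R)>0 .\qedhere
\]
\end{proof}

We now work with Laplace transforms $F(\tau)=\int_0^\infty e^{s\tau}\hat F(s)\,ds$, with values in $\R$ or $X$. For a large parameter $T$ and $j\ge0$, set
\[
\|F\|_j=\int_0^\infty\|\hat F(s)\|\Big(1+\frac6{Ts}\Big)^je^{-Ts}\,ds .
\]
Products correspond to convolutions, and $\partial_\tau$ to multiplication by $s$. The function $1+6/(Ts)$ is decreasing and larger than $1$, so
\begin{equation}\label{alg}
\|F\tilde F\|_{i+j}\le\|F\|_i\|\tilde F\|_j,\qquad \|F\|_i\le\|F\|_j\quad(i\le j).
\end{equation}
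Let $\partial_\tau^{-1}$ denote division by $s$. Then
\begin{equation}\label{int}
\|\partial_\tau^{-1}F\|_j\le T\|F\|_{j+1}.
\end{equation}
For $\tau\le-2T$ we have
\begin{equation}\label{decay}
\|\partial_\tau^iF(\tau)\|\le\|F\|_j\,\sup_{s>0}s^i(Ts)^je^{-s|\tau|/2}\le C_{i,j,T}\,|\tau|^{-i-j}\|F\|_j .
\end{equation}

The function $\alpha_0=6/(\gamma\tau^2)$ solves $\partial_\tau^2\alpha_0=\gamma\alpha_0^2$, and $\hat\alpha_0=6s/\gamma$. By scaling,
\begin{equation}\label{a0}
\|\partial_\tau^i\alpha_0\|_j=C_{i,j}T^{-2-i}\qquad\text{for }j<2+i .
\end{equation}
The linearization of this ODE at $\alpha_0$ is $\partial_\tau^2-12\tau^{-2}$. The next lemma inverts it.

\begin{lemma}\label{K}
The operator $\cK A=12\tau^{-2}\partial_\tau^{-2}A$ satisfies $\|\cK A\|_{11/2}\le\frac{16}{21}\|A\|_{11/2}$.
\end{lemma}

\begin{proof}
We have $\widehat{\cK A}(s)=12\int_0^s(s-\sigma)\sigma^{-2}\hat A(\sigma)\,d\sigma$. For $j=11/2$, the weight in the norm is $s^{-j}$ times the decreasing function $T^{-j}(6+Ts)^je^{-Ts}$. The claim follows from Fubini's theorem and
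\[
12\sigma^{-2}\int_\sigma^\infty(s-\sigma)s^{-j}\,ds=\frac{12\,\sigma^{-j}}{(j-1)(j-2)}=\frac{16}{21}\sigma^{-j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
The unknowns are a real valued transform $A$ and a transform $F$ with values in $X\cap\ker\Pi$. They range over the complete ball
\begin{equation}\label{ball}
\max\big(T^5\|A\|_{11/2},\ T^{7/2}\|F\|_{11/3}\big)\le1 .
\end{equation}
Define
\[
\alpha_1=\partial_\tau^{-2}A,\qquad \alpha=\alpha_0+\alpha_1,\qquad \widehat{f^\perp}(s)=(s^2+L)^{-1}\hat F(s),\qquad f=\alpha\chi+f^\perp .
\]
Write $\jet f=(\alpha\mathbf e+E;\tilde E)$. Thus $E$ is the sum of $(0,0,0,\alpha_{\tau\tau}\chi)$ and the first four components of $\jet f^\perp$. Likewise $\tilde E$ is the sum of $\alpha_\tau(\chi,B\chi)$ and the last two components.

We have $f_{\tau\tau}+Lf=(\gamma\alpha_0^2+A)\chi+F$ and $2\gamma\alpha_0\alpha_1=\cK A$. So \eqref{feq} holds if
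\begin{equation}\label{fix}
\begin{aligned}
F&=\cN(\jet f)-\chi\,\Pi\cN(\jet f),\\
A&=(1-\cK)^{-1}\Big(\gamma\alpha_1^2+\Pi\big[2\alpha Q(\mathbf e,E)+Q(E,E)+\tilde Q(\tilde E,\tilde E)+\cN_3(\jet f)\big]\Big).
\end{aligned}
\end{equation}

In the following estimates the constants do not depend on $T$. On the ball \eqref{ball}, Lemma \ref{res}, \eqref{int} and \eqref{a0} give
\begin{equation}\label{bds}
\begin{gathered}
\|\alpha_1\|_{7/2}\lesssim T^{-3},\qquad \|E\|_{11/3}\lesssim T^{-7/2},\qquad \|\tilde E\|_{11/4}\lesssim T^{-3},\\
\|\alpha\|_{11/6}+\|\jet f\|_{11/6}\lesssim T^{-2}.
\end{gathered}
\end{equation}
By \eqref{alg}, the series for $\cN(\jet f)$ converges for large $T$, and $\|\cN(\jet f)\|_{11/3}\lesssim T^{-4}$. The five terms in the second line of \eqref{fix} are bounded in $\|\cdot\|_{11/2}$ by constant multiples of
\[
T^{-6},\qquad T^{-11/2},\qquad T^{-7},\qquad T^{-6},\qquad T^{-6},
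\]
respectively. By Lemma \ref{K}, the right side of \eqref{fix} therefore has size $O(T^{-1/2})$ in the norm \eqref{ball}.

For two points of the ball at distance $\varrho$, the differences of the quantities in \eqref{bds} obey the same bounds multiplied by $\varrho$. Estimating each monomial as above, we find that the Lipschitz constant is $O(T^{-1/2})$. Hence \eqref{fix} has a solution when $T$ is large.

Fix such a $T$. Then $f$ solves \eqref{feq} for $\tau\le-2T$. By \eqref{decay} and Lemma \ref{res},
\[
f=\frac6{\gamma\tau^2}\chi+O(|\tau|^{-7/2})\quad\text{in }X_2,
\]
and this expansion may be differentiated in $\tau$. Lemma \ref{reg} applies with $\varepsilon=\tau^{-2}$. The expansion of the radius holds with $c_*=-2R_{\kappa_*}\chi(R_{\kappa_*})/\gamma$, which is positive by Lemma \ref{gam}.
\end{proof}

\begin{remark}
The slices of constant Schwarzschild time used in \cite{HM} are tangent to $\nabla r$. By \eqref{frame}, along them $d\tau/dm=-hU/(4\pi r^2(\rho\Gamma^2+pU^2))$. For the solutions above, they therefore approach the slices of constant $\tau$ smoothly as $\tau\to-\infty$. So the instability also holds for data posed in Schwarzschild coordinates.
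\end{remark}

\begin{thebibliography}{99}

\bibitem{BTM} J.~M. Bardeen, K.~S. Thorne, and D.~W. Meltzer. A catalogue of methods for studying the normal modes of radial pulsation of general-relativistic stellar models. \emph{Astrophys. J.}, 145:505--513, 1966.

\bibitem{BM} A.~Brillante and I.~N. Mishustin. Nonlinear oscillations of compact stars in the vicinity of the maximum mass configuration. \emph{EPL}, 111:29001, 2015.

\bibitem{CFL} X.~Cabr\'e, E.~Fontich, and R.~de~la Llave. The parameterization method for invariant manifolds I. \emph{Indiana Univ. Math. J.}, 52:283--328, 2003.

\bibitem{Cha} S.~Chandrasekhar. The dynamical instability of gaseous masses approaching the Schwarzschild limit in general relativity. \emph{Astrophys. J.}, 140:417--433, 1964.

\bibitem{Chav} P.-H. Chavanis. Relativistic stars with a linear equation of state: analogy with classical isothermal spheres and black holes. arXiv:0707.2292, 2007.

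\bibitem{Chr} D.~Christodoulou. Self-gravitating relativistic fluids: a two-phase model. \emph{Arch. Rational Mech. Anal.}, 130:343--400, 1995.

\bibitem{CP} A.~Comech and D.~Pelinovsky. Purely nonlinear instability of standing waves with minimal energy. \emph{Comm. Pure Appl. Math.}, 56:1565--1607, 2003.

\bibitem{Cos} O.~Costin. On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations. \emph{Duke Math. J.}, 93:289--344, 1998.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz. Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems. \emph{Arch. Rational Mech. Anal.}, 58:207--218, 1975.

\bibitem{FS} G.~Fournodavlos and V.~Schlue. On ``hard stars'' in general relativity. \emph{Ann. Henri Poincar\'e}, 20:2135--2172, 2019.

\bibitem{GM} Y.~Grabovsky and T.~Mengesha. Sufficient conditions for strong local minima: the case of $C^1$ extremals. \emph{Trans. Amer. Math. Soc.}, 361:1495--1541, 2009.

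\bibitem{Gre} E.~Grenier. On the nonlinear instability of Euler and Prandtl equations. \emph{Comm. Pure Appl. Math.}, 53:1067--1091, 2000.

\bibitem{HJ} M.~Had\v zi\'c and J.~Jang. Nonlinear stability of expanding star solutions in the radially-symmetric mass-critical Euler--Poisson system. arXiv:1605.08083, 2016.

\bibitem{HL} M.~Had\v zi\'c and Z.~Lin. Turning point principle for relativistic stars. \emph{Comm. Math. Phys.}, 387:729--759, 2021.

\bibitem{HLR} M.~Had\v zi\'c, Z.~Lin, and G.~Rein. Stability and instability of self-gravitating relativistic matter distributions. \emph{Arch. Ration. Mech. Anal.}, 241:1--89, 2021.

\bibitem{HM} Z.~Hao and S.~Miao. On stability analysis for steady states of the free boundary hard phase model in general relativity. arXiv:2311.00955, 2023.

\bibitem{HX} Z.~Hao and J.~Xu. Linear stability and a turning point principle for barotropic liquid stars with a free boundary in general relativity. arXiv:2610.32138, 2026.

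\bibitem{HTWW} B.~K. Harrison, K.~S. Thorne, M.~Wakano, and J.~A. Wheeler. \emph{Gravitation Theory and Gravitational Collapse}. University of Chicago Press, 1965.

\bibitem{Lam} K.~M. Lam. A turning point principle for liquid Lane--Emden stars. arXiv:2607.24530, 2026.

\bibitem{LWZ} Z.~Lin, Y.~Wang, and H.~Zhu. Nonlinear stability of non-rotating gaseous stars. \emph{Math. Ann.}, 391:843--880, 2025.

\bibitem{LW} Z.~Lin and X.~Wu. On the nonlinear instability of nonrotating stars. arXiv:2608.08335, 2026.

\bibitem{MS} S.~Miao and S.~Shahshahani. Well-posedness for the free boundary hard phase model in general relativity. \emph{Adv. Math.}, 443:109614, 2024.

\bibitem{MiS} C.~W. Misner and D.~H. Sharp. Relativistic equations for adiabatic, spherically symmetric gravitational collapse. \emph{Phys. Rev.}, 136:B571--B576, 1964.

\bibitem{RS} A.~D. Rendall and B.~G. Schmidt. Existence and properties of spherically symmetric static fluid bodies with a given equation of state. \emph{Classical Quantum Gravity}, 8:985--1000, 1991.

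\bibitem{Sat} D.~H. Sattinger. Monotone methods in nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.}, 21:979--1000, 1972.

\end{thebibliography}

\end{document}
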